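\documentclass[12pt]{amsart}
\usepackage{amsmath, amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newcommand{\Co}{\mathrm{Co}}
\newcommand{\McL}{\mathrm{McL}}
\newcommand{\HN}{\mathrm{HN}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Alt}{\mathrm{Alt}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Syl}{\mathrm{Syl}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\PSp}{\mathrm{PSp}}
\newcommand{\GF}{\mathrm{GF}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\F}{\mathcal F}
\newcommand{\R}{\mathcal R}
\newcommand{\ov}{\overline}

\begin{document}

\title{A $3$-local characterization of $\Co_2$, $\McL$ and $\HN$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The groups $\Co_2$, $\McL$, $\HN$ and their automorphism groups are
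characterized by the centralizer $C$ of a $3$-central element and certain
fusion data. Neither the order nor the isomorphism type of $O_3(C)$ is
prescribed, and $C/O_3(C)$ may be any group which is not $3$-soluble and has
Sylow $3$-subgroups of order $3$. The main step is a theorem on saturated
fusion systems, proved without the classification of the finite simple groups.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a finite group, $S\in\Syl_3(G)$, $Z=Z(S)$ and $C=C_G(Z)$. Parker and
Rowley \cite{PR} proved that $G\cong\Co_2$ whenever $C$ has shape
$3^{1+4}.2^{1+4}.\Alt(5)$ and $Z$ is not weakly closed in $S$. Their hypothesis
specifies all three layers of $C$. We show that, when $N_G(Z)$ is a maximal
$3$-local subgroup, none of the layers needs to be specified.

\begin{theorem}\label{main}
Let $G$ be a finite group and $S\in\Syl_3(G)$. Suppose that $Z=Z(S)$ has order
$3$, put $C=C_G(Z)$, and assume that
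\begin{enumerate}
\item[(a)] $N_G(Z)$ is a maximal $3$-local subgroup of $G$ and $O_{3'}(C)=1$;
\item[(b)] $|S:O_3(C)|=3$ and $C$ is not $3$-soluble; and
\item[(c)] $Z$ is not weakly closed in $S$ with respect to $G$.
\end{enumerate}
Then $G$ is isomorphic to $\Co_2$, $\McL$, $\Aut(\McL)$, $\HN$ or $\Aut(\HN)$.
\end{theorem}

All five groups occur \cite{Atlas}. Hypothesis (b) holds as soon as
$C/O_{3,2}(C)\cong\Alt(5)$, and $\Co_2$ is singled out by
$|O_2(C/O_3(C))|>2$.

Theorem~\ref{main} contains the theorem of \cite{PR}. Indeed, under the
hypothesis there, \cite[Lemma 4.1]{PR} shows that $|Z|=3$, that
$C_G(O_3(C))=Z$ and that $C$ is irreducible on $O_3(C)/Z$. So $Z$ and $O_3(C)$
are the only non-trivial $3$-subgroups normalized by $N_G(Z)$, and (a) follows.

One would like to omit the maximality in (a), at least when $O_3(G)=1$. This is
impossible, even if $C/O_3(C)$ is exactly as in $\Co_2$. Let
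$E\sim 2^{1+4}_-.\Alt(5)$ be the usual subgroup of $\Sp_4(3)$, let $H=3^4{:}E$
act on $81$ points, and put $G=\Alt(9)\wr H$. The centralizer in $\Alt(9)$ of
$(123)(456)(789)$ is a Sylow $3$-subgroup $S_1$, and it contains
$(147)(258)(369)$. Therefore $Z$ is a diagonal subgroup of order $3$ which is
not weakly closed, $C=S_1\wr H$, $O_{3'}(C)=1$ and $C/O_3(C)\cong E$. The groups
$\PSp_6(3)$ and $\mathrm{PSU}_4(3)$ show that both halves of (b) are needed.

Most of the work goes into showing that $O_3(C)$ is extraspecial of order
$3^5$. We prove this for arbitrary saturated fusion systems, where it cannot be
read off from the list of finite simple groups.

\begin{theorem}\label{fusion}
Let $\F$ be a saturated fusion system on a finite $3$-group $S$ whose centre $Z$
has order $3$. Suppose that $N_\F(Z)=\F_S(L)$, where $L$ is a finite group with
$S\in\Syl_3(L)$ and $Z\trianglelefteq L$. Put $Q=O_3(L)$ and assume that
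\begin{enumerate}
\item[(a)] $C_L(Q)\le Q$, and $\Aut_\F(N)$ normalizes $Z$ whenever
$Z\le N\le Q$ and $N\trianglelefteq L$;
\item[(b)] $|S:Q|=3$ and $L$ is not $3$-soluble; and
\item[(c)] $Z$ is not weakly closed in $\F$.
\end{enumerate}
Then $Q\cong 3^{1+4}_+$, and one of the following holds.
\begin{enumerate}
\item $Z$ is inverted in $L$ and has an $\F$-conjugate in $Q$ other than itself.
\item $J(S)$ is elementary abelian of order $3^4$ and
$O^{3'}(\Aut_\F(J(S)))\cong\Alt(6)$.
\end{enumerate}
\end{theorem}

The proof of Theorem~\ref{fusion} uses neither the classification of the finite
simple groups nor a $\mathcal K$-group hypothesis. To pass from it to
Theorem~\ref{main} we apply \cite{PR} and the characterizations of $\McL$ by
Parker and Stroth \cite{PS} and of $\HN$ by Astill \cite{As1,As2}.

Each of those three characterizations assumes that $O_3(C)\cong 3^{1+4}$.
Oliver \cite{Ol} determined the fusion systems in which $\Alt(6)$ acts on a
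non-normal self-centralizing subgroup $3^4$, and deduced further
characterizations of $\Co_2$ and $\McL$. The closest results which leave
$O_3(C)$ unspecified are van Beek's classification of rank $2$ amalgams
\cite{vB} and the Local Structure Theorem of Meierfrankenfeld, Stellmacher and
Stroth \cite{MSS}. Both make a $\mathcal K$-group hypothesis, and both start
with two local subgroups containing a common Sylow subgroup. Here the second
local subgroup has to be constructed, and nothing is assumed about its
composition factors.

Section~2 records the theorems we quote and proves three lemmas.
Lemma~\ref{quad} uses a class multiplication argument in the manner of Feit and
Thompson \cite{FT}, and Lemma~\ref{chain} is a non-abelian variant of
H\'ethelyi's results on soft subgroups \cite{He}. In Section~3 we combine the
latter with a pushing up argument of Stellmacher's type \cite{St} to obtain a
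local subgroup $P\ge S$ which does not normalize $Z$. Put
$V=\langle Z^P\rangle$. Section~4 treats the case $V\le Q$ by the amalgam method
\cite{DGS}. Section~5 treats the case $V\not\le Q$, starting as in \cite{MSS}
from the group generated by two conjugates of an abelian subgroup, and ends with
the proofs of both theorems.

We use {\sc Atlas} notation \cite{Atlas} for extensions and follow \cite{AKO}
for fusion systems. The last term of the derived series of $H$ is $H^\infty$,
and $J(S)$ is generated by the elementary abelian subgroups of $S$ of maximal
order. A group $A$ is an \emph{offender} on a $\GF(3)A$-module $V$ if $A/C_A(V)$
is a non-trivial elementary abelian $3$-group and $|V:C_V(A)|\le|A:C_A(V)|$.

\section{Preliminary Results}

In the first three theorems $G$ is a finite group, $S\in\Syl_3(G)$, $Z=Z(S)$,
$C=C_G(Z)$ and $Q=O_3(C)$, and we suppose that $Q\cong3^{1+4}_+$ and
$C_G(Q)\le Q$.

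\begin{theorem}[Parker and Rowley]\label{thPR}
If $C/Q\sim2^{1+4}.\Alt(5)$ and $Z$ is not weakly closed in $S$, then
$G\cong\Co_2$.
\end{theorem}

\begin{proof} This is \cite[Theorem 1.1]{PR}. \end{proof}

\begin{theorem}[Parker and Stroth]\label{thPS}
If $O^{3'}(N_G(Z))/Q\cong\SL_2(5)$ and $S$ has an elementary abelian subgroup
$J$ of order $3^4$ with $O^{3'}(N_G(J))/J\cong\Alt(6)$, then $G\cong\McL$ or
$\Aut(\McL)$.
\end{theorem}

\begin{proof} This is \cite[Theorem 1.1]{PS}. \end{proof}

\begin{theorem}[Astill]\label{thAs}
Suppose that $Z\ne Z^g\le Q$ for some $g\in G$. If $C/Q\cong\SL_2(5)$ or
$N_G(Z)/Q\sim4{\cdot}\Sym(5)$, then $G\cong\HN$ or $\Aut(\HN)$.
\end{theorem}

\begin{proof} See \cite[Theorem C]{As1} and \cite[Theorem 1.2]{As2}. \end{proof}

\begin{theorem}[Bundy, Hebbinghaus and Stellmacher]\label{thBHS}
Let $H$ be a finite group with $O_3(H)=1$ in which $T\in\Syl_3(H)$ lies in a
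unique maximal subgroup. Suppose that $H$ contains an offender on a faithful
$\GF(3)H$-module $V$. Then $H=(E_1\times\dots\times E_r)T$, where $T$ permutes
the subgroups $E_j\cong\SL_2(3^n)$ transitively. Moreover
$V=C_V(E_1\cdots E_r)\oplus\bigoplus_j[V,E_j]$, and $[V,E_j]$ is a natural module
for $E_j$.
\end{theorem}

\begin{proof} This is the case $p=3$ of \cite[Theorem 5.5]{BHS}. \end{proof}

\begin{lemma}\label{blocks}
Let $E=O^{3'}(E)$ be a perfect group with a Sylow $3$-subgroup
$\langle x\rangle$ of order $3$, and let $F$ be a non-trivial irreducible
$\GF(3)E$-module. Then $|[F,x]|=|F:C_F(x)|\ge9$. If $x$ is quadratic on $F$,
then all its Jordan blocks have size $2$.
\end{lemma}

\begin{proof}
As the conjugates of $x$ generate $E$, $[F,x]\ne0$. Suppose that $x$ is
quadratic. Then $F$ has vertex $\langle x\rangle$, and each Jordan block, being
non-projective, is a source of $F$ \cite[Chapter III]{Fe}. Sources are
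conjugate, so all the blocks have size $2$. In particular $|[F,x]|=3$ would give
$\dim F=2$, whereas $\GL_2(3)$ is soluble.
\end{proof}

\begin{lemma}\label{quad}
Let $H=O^{3'}(H)$, $S\in\Syl_3(H)$ and $Q=O_3(H)$, with $|S:Q|=3$ and $H/Q$
perfect. Suppose that $H$ acts on a $3$-group $N$, that $C_H(N)\le Q$, and that
$S$ is quadratic on every $H$-chief factor of $N$.
\begin{enumerate}
\item There is $g\in H$ with $\langle S,S^g\rangle/Q\cong\SL_2(5)$. Hence
$\langle S,S^g\rangle$ has an element $f$ of order $4$ which normalizes $S$ and
inverts $S/Q$.
\item The involution $i=f^2$ inverts every non-central $H$-chief factor of $N$,
and $iQ\in Z(H/Q)$.
\item $K_0=C_H(i)^\infty$ contains $f$ and centralizes $C_N(i)$, and $H=QK_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The group $E=H/Q$ is faithful on the direct sum $W$ of the chief factors. Let
$S/Q=\langle x\rangle$. By Burnside's transfer theorem $x$ is conjugate to
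$x^{-1}$. By Brauer's theory of blocks of defect one \cite[Chapter VII]{Fe}, the
principal $3$-block of $E$ consists of characters $1,\chi_1,\chi_2$ of degrees
$1,n,n+1$, where $\chi_1(x)=1$, $\chi_2(x)=-1$, and $1+\chi_1-\chi_2$ is $3$ on
$3$-singular elements and $0$ elsewhere. As $E$ is perfect, $n\ge2$. The average
of $\chi_j(xy)$ over $y\in x^E$ is $\chi_j(x)^2/\chi_j(1)$. So the proportion of
$y\in x^E$ for which $xy$ is $3$-singular equals
\[\frac13\Big(1+\frac1n-\frac1{n+1}\Big)<\frac12 .\]
Thus we can choose $y\in x^E$ with $xy$ and $xy^{-1}$ both $3$-regular. Then
$E_0=\langle x,y\rangle$ has no quotient of order $3$. So it is perfect and
$O_3(E_0)=1$.

Over the algebraic closure of $\GF(3)$, every non-trivial composition factor of
$W$ for $E_0$ has dimension $2$. Indeed, if $w$ is an eigenvector of
$(y-1)(x-1)$ in the image of $x-1$, then $\langle w,w(y-1)\rangle$ is invariant.
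By Dickson's theorem \cite[II.8.27]{Hu}, $E_0$ induces $\SL_2(5)$ on each such
factor. So $E_0$ is a perfect subdirect product of copies of $\SL_2(5)$ whose
order is not divisible by $9$. Hence $E_0\cong\SL_2(5)$, which gives (i).

Let $F$ be a non-central chief factor. Since $i$ inverts each non-trivial
composition factor for $E_0$, the perfect group $E_0$ centralizes $C_F(i)$. This
is an $x$-invariant direct summand of $F$, so it is zero by Lemma~\ref{blocks}.
Thus $i$ is a scalar on every chief factor, and (ii) holds.

By the Frattini Argument $H=QC_H(i)$, so $H=QK_0$ and $C_H(i)/K_0$ is a
$3$-group. In particular $f\in K_0$. By (ii), $C_H(i)$ induces a $3$-group on
$C_N(i)$, and (iii) follows.
\end{proof}

\begin{lemma}\label{chain}
Let $X$ be a finite $3$-group, and let $Z\le Z(X)$ and $v\in X$ have order $3$
and be inverted by an automorphism $i$ of order $2$. Put $R=C_X(v)$. Suppose that
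\[R=\langle v\rangle\times Z\times C_R(i),\qquad |N_X(R):R|=3,\qquad
[N_X(R),v]=Z.\]
\begin{enumerate}
\item $v^X=vB$ for some normal subgroup $B$ of $X$ with $B\cap R=Z$.
\item A perfect group of automorphisms of $X$ which normalizes $Z$ also
normalizes $R$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $X_0=R$, $X_{j+1}=N_X(X_j)$ and $B_0=1$. We show by induction that, as long
as $X_{j-1}<X$,
\begin{equation}\label{ind}
|X_j:X_{j-1}|=3,\quad v^{X_j}=vB_j \text{ with } B_j\trianglelefteq X_j,\quad
B_j\cap R=Z.
\end{equation}
This holds for $j=1$ with $B_1=Z$. Assume it for $1\le j\le k$.

We first note some consequences. We have $|B_j|=3^j$ and $B_j\le X_{j-1}$, so
$X_{j-1}=RB_j$. Hence $[B_j,v]=B_{j-1}$, and by downward induction
$B_{j-1}=[B_j,X_k]\trianglelefteq X_k$. If $g\in X_j\setminus X_{j-1}$, then
$[v,g]\in B_j\setminus B_{j-1}$. Consequently each element of
$B_k\setminus B_{k-1}$ has normal closure $B_k$ in $X_k$. As $B_k\le X_k'$, the
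only maximal subgroup of $X_k$ containing $R$ is $X_{k-1}$. Finally, if $N_0<N$
are normal in $X_k$ with $|N:N_0|=3$ and $N\cap R=Z$, then $R'\cap Z=1$ gives
\begin{equation}\label{der}
(RN)'\cap N\le R'N_0\cap N=N_0.
\end{equation}

Let $w\in\Aut(X_k)$ normalize $Z$ but not $X_{k-1}$. We claim that
$v^w\notin X_{k-1}$. Suppose otherwise. If $B_k^w\cap R>Z$, choose $j\ge2$
minimal with $B_j^w\cap R>Z$. This intersection has order $9$ and is central in
$R$, because $R'\cap Z=1$. So $R$ centralizes $B_j^w/B_{j-2}^w$. The centralizer
in $X_k$ of this section has index at most $3$, and therefore contains $X_{k-1}$
and $v^w$. This contradicts $[B_j^w,v^w]=B_{j-1}^w$. Thus $B_k^w\cap R=Z$, and
$RB_k^w=X_{k-1}$ by orders. By \eqref{der}, $v^w$ has at most $3^{k-1}$
conjugates under $X_{k-1}$. As it has $3^k$ conjugates under $X_k$, its
centralizer $R^w$ lies in $X_{k-1}$. But then $X_{k-1}^w=X_{k-1}$. This proves
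the claim.

Now $[v,v^w]$ lies in $B_k\setminus B_{k-1}$ and in $B_k^w$. So $w$ normalizes
$B_k$, and hence $B_{k-1}$. Let $A/B_k=Z(X_k/B_k)$. For $a\in A$ define a
homomorphism $\phi_a:X_k\to B_k/B_{k-1}$ by $g\mapsto[a,g]B_{k-1}$, and let
$A_0$ be the kernel of $a\mapsto\phi_a$. By \eqref{der}, $\phi_a$ is trivial on
$X_{k-1}$ when $a\in A\cap X_{k-1}$. So $A/A_0$ is elementary abelian of order
at most $9$. Since $X_{k-1}=\ker\phi_v$ and $X_{k-1}^w=\ker\phi_{v^w}$, we obtain
\begin{equation}\label{four}
X_{k-1}\text{ has at most four images under }N_{\Aut(X_k)}(Z).
\end{equation}

Suppose that $X_k<X$. By \eqref{four}, $|X_{k+1}:X_k|=3$. Let
$w\in X_{k+1}\setminus X_k$. It acts with order $3$ on $A/B_k$, and
$c=[v,w,w]\in A_0$. As $i$ inverts $v$ and maps $wX_k$ to $w^{\pm1}X_k$, it
inverts $cB_k$. Now $A_0\le\ker\phi_v=RB_k$, and the elements of $RB_k/B_k$
inverted by $i$ lie in $\langle v\rangle B_k/B_k$. Since $B_k\le A_0$ and
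$v\notin A_0$, we get $c\in B_k$. Therefore $B_{k+1}=B_k\langle[v,w]\rangle$ is
normal in $X_{k+1}$ and $v^{X_{k+1}}=vB_{k+1}$. By the claim
$[v,w]\notin RB_k$, so $B_{k+1}\cap R=Z$. This completes the induction and proves
(i).

A perfect group acts trivially on any set of at most four points. So (ii)
follows from \eqref{four} by downward induction on $k$.
\end{proof}

\section{A second $3$-local subgroup}

Until further notice we assume the hypothesis of Theorem~\ref{fusion}, and
(a), (b), (c) refer to that theorem. Put $L_*=O^{3'}(L)$ and $K=L_*^\infty$. By
(b), $L_*/Q$ is perfect. So $L_*=KQ$, $K=O^{3'}(K)$, and Lemma~\ref{blocks}
applies to the non-central $L_*$-chief factors in $Q$. Such factors exist since
$C_L(Q)\le Q$.

A \emph{morphism} means a morphism of $\F$. We often use the following two facts.
The first says that $N_\F(Z)=\F_S(L)$, and the second is the extension axiom.
\begin{enumerate}
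\item[(F1)] A morphism which maps $Z$ to $Z$ is induced by an element of $L$.
\item[(F2)] If $X\le S$ is $\F$-conjugate to $Z$, then some morphism
$C_S(X)\to S$ maps $X$ to $Z$.
\end{enumerate}
Note also that every non-trivial normal subgroup of $S$ contains $Z$.

\begin{lemma}\label{basic}
\begin{enumerate}
\item $Z(Q)=Z$.
\item $Q\cap K=[Q\cap K,K]\ge Z$ and $Z\le(S\cap K)'$.
\item $Z$ is the only $\F$-conjugate of $Z$ which is centralized by $K$.
\end{enumerate}
\end{lemma}

\begin{proof}
The fixed points of $S/Q$ on $\Omega_1(Z(Q))$ form $Z$, so
$|\Omega_1(Z(Q)):Z|\le9$. As $K$ is perfect and $\GL_2(3)$ is soluble, $K$
centralizes $\Omega_1(Z(Q))$ and hence $Z(Q)$. Since $S\le KQ$, (i) follows.

By transfer, a central $3$-subgroup of a perfect group lies in the derived group
of a Sylow $3$-subgroup \cite[IV.2.2]{Hu}. Applied to $K/[Q\cap K,K]$, which has
abelian Sylow $3$-subgroups, this gives $Q\cap K=[Q\cap K,K]$. As $[Q,K]\ne1$ we
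have $Z\le Q\cap K$, and applying the same fact to $K$ completes (ii).

Let $X$ be a conjugate of $Z$ centralized by $K$. Choose $\varphi$ as in (F2) and
put $N=Q\cap K$. Then $\varphi$ carries $\Aut_K(NX)$ to a group of automorphisms
of $(NX)\varphi$ which centralizes $Z$, is perfect, and is generated by
$3$-elements. By (F1) this group is induced by a subgroup of $L$, and hence by a
perfect subgroup $K_1$ of $K$. By (ii), $N\varphi=[N\varphi,K_1]$. This lies in
$K$, and it lies in $Q$ because $K_1$ centralizes $(N\varphi)Q/Q$. Thus
$N\varphi=N$. Now (a) gives $Z\varphi=Z$, so $X=Z$.
\end{proof}

Let $\R$ be the set of subgroups $R$ with $Z\le R\le S$ such that $\Aut_\F(R)$
does not normalize $Z$. By (c) and Alperin's fusion theorem \cite[I.3.6]{AKO},
$\R\ne\emptyset$. Let $t$ be the maximum of $|N_S(R)|$ for $R\in\R$.

For $Z\le T\le S$, a \emph{parabolic over $T$} is a finite group $P$ with
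$T\in\Syl_3(P)$, $\F_T(P)\subseteq\F$ and $C_P(O_3(P))\le O_3(P)$, in which
$N_P(Z)$ is the unique maximal subgroup containing $T$.

\begin{lemma}\label{exist}
If $R\in\R$ and $T=N_S(R)$ has order $t$, then $R$ is normal in some parabolic
over $T$.
\end{lemma}

\begin{proof}
We first show that $R$ is fully normalized. This is clear if $T=S$. Otherwise
take a morphism $\varphi:T\to S$ with $R\varphi$ fully normalized. By Alperin's
theorem, $\varphi$ is composed of restrictions of automorphisms of subgroups
which contain $Z$ and have order at least $t$. The normalizers of these subgroups
have order greater than $t$, so they are not in $\R$. Thus $Z\varphi=Z$,
$R\varphi\in\R$ and $|N_S(R\varphi)|\le t$, as required.

By the extension axiom, each element of $\Aut_\F(R)$ extends to $R^*=RC_S(R)$.
So $R^*\in\R$ and $N_S(R^*)=T$. Hence $R^*$ is also fully normalized, and
therefore centric. Let $M$ be a model of $N_\F(R^*)$ \cite[III.5.10]{AKO}. Then
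$N_M(R)$ contains $T$ and does not normalize $Z$. A subgroup of $N_M(R)$ which is
minimal with these two properties is a parabolic over $T$.
\end{proof}

\begin{lemma}\label{FF}
Let $P$ be a parabolic over $T$, $R=O_3(P)$ and $V=\langle Z^P\rangle$. Then
$V\le\Omega_1(Z(R))$ and $R=C_T(V)$. If $P$ contains an offender on $V$, then
$|V|=9$ and $P/C_P(V)\cong\SL_2(3)$.
\end{lemma}

\begin{proof}
The first assertion holds as $Z\le C_P(R)\le R$. Put $\ov P=P/C_P(V)$ and let $N$
be the preimage of $O_3(\ov P)$. Then $N$ normalizes $Z$, so by the Frattini
Argument $N_P(N\cap T)$ does not. Hence $N\cap T\trianglelefteq P$. This gives
$C_T(V)=R$ and $O_3(\ov P)=1$.

If there is an offender, apply Theorem~\ref{thBHS} to $\ov P$ and put
$T_0=\ov T\cap E_1\cdots E_r$. The proper subgroup $N_{\ov P}(T_0)$ contains
$\ov T$ and so normalizes $Z$. As $V=\langle Z^P\rangle$, the central involution
of some $E_j$ does not centralize $Z$. It therefore inverts $Z$, and
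$Z\le[V,E_j]$. Thus $r=1$ and $V=[V,E_1]$. Since $N_{E_1}(T_0)$ is transitive on
$C_V(T_0)^\#$, we get $n=1$.
\end{proof}

\begin{lemma}\label{push}
$t=|S|$.
\end{lemma}

\begin{proof}
Suppose not. Let $P$ be a parabolic over a subgroup $T$ of order $t$, with $R$
and $V$ as in Lemma~\ref{FF}. By the definition of $t$,
\begin{equation}\label{PU}
N_S(Y)=T\quad\text{whenever } Z\le Y\le T \text{ and } Y\trianglelefteq P.
\end{equation}
Put $T_1=N_S(T)>T$. By \eqref{PU}, $J(T)$ is not normal in $P$. So
$J(T)\not\le R$, and $T$ contains an offender on $V$. By Lemma~\ref{FF}, $|V|=9$,
$|T:R|=3$ and $[V,T]=Z$.

\smallskip\noindent\emph{Step 1. There is $y\in T_1$ with $V^y\not\le R$.}

Consider the coset tree of $P*_TT_1$. To a vertex $\alpha=Pg$ attach
$P_\alpha=P^g$, $V_\alpha=V^g$ and $R_\alpha=R^g$. To a vertex $\beta=T_1g$ attach
$T_\beta=T^g$ and $Z_\beta=Z^g$. By \eqref{PU}, the conjugates of $V$ do not all
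lie in $R$. Choose $\alpha,\alpha'$ at minimal distance $b$ with
$V_\alpha\not\le R_{\alpha'}$, joined by the path
$\alpha,\alpha+1,\dots,\alpha'-1,\alpha'$. Then $V_\alpha\le T_{\alpha'-1}$ and
$V_{\alpha'}\le T_{\alpha+1}$, whence
\begin{equation}\label{crit}
Z_{\alpha+1}=[V_\alpha,V_{\alpha'}]=Z_{\alpha'-1}.
\end{equation}
Assume that $b>2$. Choose a neighbour $\alpha-1$ of $\alpha$ with
$Z_{\alpha-1}\ne Z_{\alpha+1}$. Then $V_{\alpha'}$ does not normalize
$Z_{\alpha-1}$, so $P_\alpha=\langle T_{\alpha-1},V_{\alpha'}\rangle$. Let $Y$ be
generated by the $V_\gamma$ with $\gamma$ adjacent to $\alpha-1$. If
$Y\le R_{\alpha'-2}$, then $[Y,V_{\alpha'}]\le Z_{\alpha'-1}\le V_\alpha\le Y$.
So $Y\trianglelefteq P_\alpha$, contrary to \eqref{PU}. Hence some neighbour
$\alpha-2$ of $\alpha-1$ has $V_{\alpha-2}\not\le R_{\alpha'-2}$. Applying
\eqref{crit} to this pair gives
$Z_{\alpha-1}=Z_{\alpha'-3}\le V_{\alpha'-2}\le R_{\alpha'}$. But $V_{\alpha'}$
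does not centralize $Z_{\alpha-1}$. Therefore $b=2$, which is Step~1.

\smallskip\noindent\emph{Step 2. There is an involution $i\in N_L(T)$ which
inverts $V$ and normalizes $R$, with $R=V\times C_R(i)$.}

We have $T=RV^y$ and $[R,V^y]\le Z$. So $P_0=\langle(V^y)^P\rangle$ centralizes
$R/V$, and $P=P_0R$. By the Frattini Argument some $2$-element of $P_0$
normalizes $T$ and inverts $V$. By (F1) its action on $T$ is induced by a
$2$-element $i\in L$. Now $i^2$ centralizes $R$, and $C_Q(R)\le C_T(V)=R$ by
\eqref{PU}. Thompson's $A\times B$ Lemma gives $[Q,i^2]=1$, so $i^2=1$. Step~2
follows by coprime action.

\smallskip
Let $v\in V\setminus Z$. By \eqref{PU}, the normalizer of $R$ in $C_S(v)$ is
$C_T(v)=R$. Thus $C_S(v)=R$.

\smallskip\noindent\emph{Step 3. $v\notin Q$.}

Suppose that $v\in Q$. Then $V\le R\cap Q\trianglelefteq P_0R=P$, and so
$N_S(R\cap Q)=T$. Also $Q\not\le R$ by Lemma~\ref{basic}(i). Hence
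Lemma~\ref{chain} applies with $X=Q$, and $K$ normalizes $R\cap Q$. It follows
that $S\cap K\le T$, and that $K$ centralizes the quotient $(T\cap Q)/(R\cap Q)$
of order $3$. By Lemma~\ref{basic}(ii), $Q\cap K\le R$. Being normal in $S$, the
subgroup $Q\cap K$ then centralizes $V^y$. As $|S\cap K:Q\cap K|=3$,
\[Z\le(S\cap K)'\le[Q\cap K,RV^y]\le R'\le C_R(i),\]
which is false.

\smallskip\noindent\emph{Step 4. The final contradiction.}

Now $i$ normalizes $S=Q\langle v\rangle$. By Lemma~\ref{chain}, $v^S=vB$ with
$B\trianglelefteq S$ and $C_B(v)=Z$. Let $N\le Q$ be a normal subgroup of $L_*$
which is minimal subject to $[N,K]\ne1$, and put $N_0=C_N(K)$. Then $N=[N,K]$,
$N/N_0$ is a non-central chief factor, and $Z\le N_0\le Z(N)$. Cubing is a
$K$-homomorphism from $N$ to $N_0$, so $N$ has exponent $3$.

All elements of $vB$ have order $3$, so $Y=\langle v\rangle(B\cap N)$ has
exponent $3$. Moreover $|Y:Y'|\le|C_Y(v)|=9$. A $2$-generator group of exponent
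$3$ has order at most $27$, and thus $|B\cap N|\le9$. However $B\cap N$ contains
$Z[N,v]$, which has order at least $27$ by Lemma~\ref{blocks}.
\end{proof}

\begin{lemma}\label{stab}
Let $M$ be a finite group with $S\in\Syl_3(M)$ and $\F_S(M)\subseteq\F$. Suppose
that $R\trianglelefteq M$, $C_M(R)\le R$ and $S=RQ$. Then $N_M(Z)=N_M(S)$, and
this group normalizes every normal $3$-subgroup of $L$.
\end{lemma}

\begin{proof}
By (F1), the automorphisms of $R$ induced by $N_M(Z)$ normalize $\Aut_Q(R)$. So
$N_M(Z)$ normalizes $QR=S$. Now apply (F1) to $S$.
\end{proof}

From here on \emph{parabolic} means parabolic over $S$. Parabolics exist by
Lemmas~\ref{exist} and \ref{push}. For a parabolic $P$ we write $R=O_3(P)$ and
$V=\langle Z^P\rangle$. As $V\not\le Z(Q)$ we have $S=RQ$, so Lemma~\ref{stab}
applies to $P$.

\section{The normal closure of $V$}

In this section $P$ is a parabolic with $V\le Q$. Put $U=\langle V^L\rangle$. By
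Lemma~\ref{basic}(iii), $[U,K]\ne1$. Observe that $[U,Q]=Z$ if $|V|=9$.

\begin{lemma}\label{nonab}
$U$ is not abelian.
\end{lemma}

\begin{proof}
Suppose that $U$ is abelian, and consider the coset tree of $G_0=L*_SP$. Call the
cosets of $L$ points and the cosets of $P$ lines. The distance between two points
is the number of lines between them. To a point $\beta=Lg$ attach
$L_\beta,Q_\beta,Z_\beta,U_\beta$, and to a line $\alpha=Pg$ attach
$V_\alpha,R_\alpha$, by conjugating with $g$. Then $V_\alpha$ is generated by the
$Z_\beta$ with $\beta$ on $\alpha$, and $U_\beta$ by the $V_\alpha$ with $\alpha$
through $\beta$. If $Y$ and $Y^g$ both lie in $S$, then $Y$ fixes the path
between two edges, so conjugation by $g$ on $Y$ is composed of conjugations in $L$
and $P$. In particular it is a morphism.

By (a), $\langle Z^{G_0}\rangle\not\le Q$. Let $d$ be the least distance between
points $\beta,\beta'$ with $Z_\beta\not\le Q_{\beta'}$. As $V\le Q$, $d\ge2$.

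Take any path of points $0,1,\dots,d$, and let $A$ and $A'$ be the conjugates of
$V$ attached to its first and last lines. Then $A\le Q_{d-1}$ and $A'\le Q_1$, so
$A$ and $A'$ normalize each other. If they do not commute, one is an offender on
the other. By Lemma~\ref{FF}, $|V|=9$ and $Z_1=[A,A']=Z_{d-1}$. Then (F1), applied
at the point $1$, shows that $A'\le U_1$. This is impossible, as $U_1$ is abelian
and contains $A$. So $A$ centralizes $A'$, and lies in the conjugate of $R$
attached to the last line. Thus $Z_\beta\le L_{\beta'}$ for all points at
distance at most $d$.

Now choose the path with $Z_0\not\le Q_d$, with last point $L$ and last line
$P$. Then $S=AQ$ and $U\le L_1$. As $[U,A]\le U_1$, $A$ is quadratic on $U$. By
Lemma~\ref{blocks}, both $|[U,A]|$ and $|U:C_U(A)|$ are at least $9$. The
subgroup $B=U\cap Q_1$ normalizes $A$ and has index at most $3$ in $U$. Hence
$[A,B]\ne1$.

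\smallskip\noindent\emph{Case 1. $|V|=9$.}

Here $Z_1=[A,B]\le U$, so $|Q:C_Q(Z_1)|\le3$. By (F2) there is a morphism
$\varphi:C_S(Z_1)\to S$ with $Z_1\varphi=Z$, and by (F1), $A\varphi\in V^L$.
The preimage $Q^*$ of $Q$ under $\varphi$ has index at most $3$ in $C_S(Z_1)$ and
satisfies $[A,Q^*]\le Z_1$. In particular $U\not\le Q^*$, so
$C_Q(Z_1)=U(Q\cap Q^*)$. Thus $A$ centralizes a subgroup of index at most $3$ in
$Q/U$. By Lemma~\ref{blocks}, $[Q,K]\le U$. Now $[Q,K,U]=[U,Q,K]=1$, and the Three
Subgroup Lemma gives $[U,K]\le Z(Q)=Z$. As $K$ is perfect, $[U,K]=1$, a
contradiction.

\smallskip\noindent\emph{Case 2. $|V|>9$.}

By Lemma~\ref{FF} there are no offenders on $V$. Use bars for images in
$L/C_L(U)$. We claim that, for $Y\le Q$ with $\ov Y$ non-trivial and elementary
abelian,
\begin{equation}\label{ineq}
|U:C_U(Y)|\ge3|\ov Y|,
\end{equation}
and that equality forces $U=V^gC_U(Y)$ for every $g\in L$ with $[V^g,Y]\ne1$.
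Indeed, for such $g$ put $Y_1=C_Y(V^g)$. Then
\[|C_U(Y_1):C_U(Y)|\ge|V^gC_U(Y):C_U(Y)|\ge3|Y:Y_1|.\]
If $\ov{Y_1}=1$ this is the claim. Otherwise induction gives
$|U:C_U(Y)|\ge9|\ov Y|$.

Put $Y=A\cap Q$ and $U_0=C_U(A)$. Since $B$ is not an offender on $A$,
\[9\le|U:U_0|\le3|B:C_B(A)|\le|A:C_A(B)|\le|\ov A|=3|\ov Y|.\]
By \eqref{ineq}, $U_0=C_U(Y)$ and $|U:U_0|=|\ov A|=3|\ov Y|$. So every
$L$-conjugate of $V$ either lies in $U_0$ or supplements it in $U$. If
$g\in N_L(S)$ and $U=V^gU_0$, then $A$ is an offender on $V^g$, which is
impossible. Therefore $V^+=\langle V^{N_L(S)}\rangle\le U_0$.

Apply Lemma~\ref{quad} to the action of $\ov{L_*}$ on $U$, obtaining $f$, $i$ and
$K_0$, and put $D=C_U(i)$. Both $Q$ and $f$ normalize $V^+$, and $U$ is the
product of the $K_0$-conjugates of $V^+$. As $K_0$ centralizes $i$ and $D$, it
follows that $D\le V^+$. Let $s$ be the product of the numbers $|F|^{1/2}$, where
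$F$ runs over the non-central factors of an $L_*$-chief series of $U$. Then
$|U:D|=s^2$, and $|U:U_0|\ge s$ by Lemma~\ref{blocks}. So
$|V^+:D|\le|U_0:D|\le s$. On the other hand $U=U_0(V^+)^k$ for some $k\in K_0$.
Consequently
\[U_0=V^+,\qquad U_0\cap U_0^k=D,\qquad [U,Y]=[U_0^k,Y]\le U_0^k\cap U_0=D.\]
Let $Y^*$ be the subgroup of $\ov Q$ centralizing both $U_0$ and $U/D$. It
contains $\ov Y$ and embeds $f$-equivariantly in $\mathrm{Hom}(U/U_0,D)$. By
\eqref{ineq}, $Y^*=\ov Y$. Thus $f$ acts on $U/U_0$ and on $\ov Y$, and $f^2$
inverts both. As $-1$ is not a square in $\GF(3)$, both have even rank. This
contradicts $|U:U_0|=3|\ov Y|$.
\end{proof}

\begin{lemma}\label{caseone}
$Q\cong3^{1+4}_+$ and Theorem~\ref{fusion}(i) holds.
\end{lemma}

\begin{proof}
By Lemma~\ref{nonab}, two $L$-conjugates of $V$ fail to commute. Both are normal
in $Q$, so one is an offender on the other. By Lemma~\ref{FF}, $|V|=9$ and $P$
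induces $\SL_2(3)$ on $V$. With (F1) this gives Theorem~\ref{fusion}(i). Also
$U'=[U,Q]=Z$ and $S=RU$.

Choose $m\in P$ acting with order $4$ on $V$. By Lemma~\ref{stab}, $m^2$
normalizes $Q$, and $Q$ has at most four $P$-conjugates, namely $Q$ and the
$S$-conjugates of $Q^m$.

Suppose that $U\cap R\le Q^m$. Then $U\cap R\le R_0=\bigcap_{g\in P}Q^g$. So
$P_0=\langle U^P\rangle$ centralizes $R/R_0$ and $R_0/V$, and $O^3(P_0)$
centralizes $R/V$. As $V\le\Omega_1(Z(R))$, it centralizes $\Phi(R)$. It does not
centralize $Z$, so $\Phi(R)=1$. Now $|S:R|=3$ and $C_R(S)=Z$ give
$|Q|=|R|\le27$. Then $K$ centralizes $Q$, a contradiction.

Thus $U\cap R\not\le Q^m$. Put $D=Q\cap Q^m$. It is normalized by $R$ and $m$,
and it centralizes $ZZ^m=V$. So $D$ has index $3$ in $Q\cap R$ and index $9$ in
$Q$, and $Q=UD$. Hence $\Phi(Q)=Z\Phi(D)$. If $Z\le\Phi(D)$, then $m$ normalizes
$\Phi(Q)$, contrary to (a). So $Z\not\le\Phi(D)$. As $[U,Q]=Z$, $U$ centralizes
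$\Phi(Q)$, and therefore $\Phi(D)\trianglelefteq RU=S$. It follows that
$\Phi(D)=1$.

So $\Phi(Q)=Q'=Z=Z(Q)$, and $Q$ is extraspecial. It is generated by elements of
order $3$ and so has exponent $3$. It has an abelian subgroup of index $9$, so
$|Q|\le3^5$, and equality holds because $[Q,K]\ne1$.
\end{proof}

\section{The normalizer of $J$}

We now suppose that $V\not\le Q$ for every parabolic. By Lemma~\ref{exist} this
implies that
\begin{equation}\label{iso}
\Aut_\F(N)\text{ normalizes }Z\quad\text{whenever }1\ne N\le Q\text{ and }
N\trianglelefteq S.
\end{equation}
Put $J=J(S)$.

\begin{lemma}\label{J}
$J$ is elementary abelian, $C_S(J)=J$ and $S=JQ$.
\end{lemma}

\begin{proof}
Let $P$ be a parabolic. If $\Phi(R)\ne1$, then $V\le\Phi(R)\le Q$. So $R$ is
elementary abelian. By Lemma~\ref{blocks}, $|V\cap Q|\ge|[Q,V]|\ge9$, and hence
$|V|>9$. By Lemma~\ref{FF} there are no offenders on $V$, so $J\le C_S(V)=R$.
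Therefore $J=R$.
\end{proof}

As $J$ is abelian and normal in $S$, Lemma~\ref{quad} applies to the action of
$L_*$ on $Q$. Take $g$, $f$, $i$ and $K_0$ from that lemma, with $g\in K_0$. Put
\[Q_0=C_Q(i),\quad D=J\cap Q_0,\quad W=[J,i],\quad J_1=C_J(i),\quad
B=(J\cap Q)(J^g\cap Q).\]
Then $J\cap Q=D\times W$. Since $f$ centralizes $D$ and inverts $S/Q$, we have
$J_1=D\times\langle x\rangle$ with $x$ inverted by $f$. Note that
$x\in[C_{L_*}(i),f]\le K_0$, so $Q_0$ centralizes $x$. Bars now denote the
automorphisms induced on $J$.

\begin{lemma}\label{BD}
\begin{enumerate}
\item $D$ and $B$ are normal in $L$, $Q=BQ_0$, and $BK$ centralizes $D$.
\item $B/D$ is elementary abelian and is inverted by $i$.
\item For $r\in J\setminus Q$, the map $b\mapsto[r,b]D$ is an isomorphism from
$\ov B$ to $(J\cap Q)/D$.
\item $|W|\ge9$, $C_W(B)=1$ and $Z\le[W,B]$.
\end{enumerate}
\end{lemma}

\begin{proof}
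The group $H=\langle J,J^g\rangle$ contains a $Q$-conjugate of $i$. It
centralizes $J\cap J^g$, which is a normal subgroup of $Q$, so $J\cap J^g\le D$.
As $K_0$ centralizes $D$, we get $D=J\cap J^g\trianglelefteq QK_0=L_*$. Since
$J^L=J^{L_*}$, $D$ is the intersection of the $L$-conjugates of $J$. So it is
normal in $L$ and is centralized by $\langle J^L\rangle\ge BK$.

Similarly $H$ centralizes $Q/B$, so $[Q,i]\le B=DWW^g$. Thus
$B=D[Q,i]\trianglelefteq L_*$, and so $B=\langle(J\cap Q)^L\rangle$. This proves
(i). Part (ii) holds because $B/D=(J\cap Q)/D\times(J^g\cap Q)/D$.

The map in (iii) is a homomorphism between groups of the same order. If
$b\in W^g$ and $[r,b]\in D$, then $H$ centralizes $bD$, and $b=1$ by (ii). So
(iii) holds.

Since $[Q,i]\ne1$ we have $W\ne1$, and $|W|\ge9$ as $f^2$ inverts $W$. If
$1\ne w\in C_W(B)$, then $(J^g\cap Q)\langle w\rangle$ is an elementary abelian
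subgroup of $Q$ of order $|J|$, contrary to Lemma~\ref{J}. Finally
$[W,B]=[J\cap Q,B]$ is a non-trivial normal subgroup of $S$, so it contains $Z$.
\end{proof}

Let $M$ be a model of $N_\F(J)$, so that $\ov M=M/J=\Aut_\F(J)$. We regard $f$
and $i$ as elements of $\ov M$ and write $J$ additively. In this section a
\emph{point} is a member of $Z^M$. For a point $X=Z^m$, Lemma~\ref{stab} allows
us to define
\[X^\perp=(J\cap Q)^m,\qquad D_X=D^m,\qquad B_X=\ov B^{\,m}.\]
By \eqref{iso} and Lemmas~\ref{basic}(iii) and \ref{BD}(i),
\begin{equation}\label{pts}
\begin{gathered}
X,\ D_X\text{ and }X^\perp\text{ have the same stabilizer in }\ov M,\\
\text{and }X\text{ is the only point in }D_X.
\end{gathered}
\end{equation}
There are points outside $Z^\perp$ because $V\not\le Q$. By Lemma~\ref{BD}(iii),
each of them is $\ov B$-conjugate to a point in $J_1$. Put
$\Gamma=C_{\ov M}(i)$.

\begin{lemma}\label{opp}
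There is a point $X\le J_1$ with $Z\not\le X^\perp$. For any such point, either
$X\in Z^\Gamma$ or $|Z^\Gamma|\ge3$. In particular $Z^\Gamma\ne\{Z\}$.
\end{lemma}

\begin{proof}
Take a point $X\le J_1$ outside $Z^\perp$. The subgroup $\langle X^B\rangle$ is
invariant under $B\langle i\rangle$ and covers $Z^\perp/D$. So it contains $W$,
and hence $[X,B]+[W,B]=[J,B]$. As $\ov B$ does not fix $X$, it does not normalize
$X^\perp$. Therefore $X^b\not\le X^\perp$ for some $b\in\ov B$. The involution
$ib$ interchanges $X$ and $X^b$, so also $X\not\le(X^b)^\perp$. Moving one of
these two points to $Z$, and then the other into $J_1$ by an element of $\ov B$,
proves the first statement.

Now let $X=Z^m\le J_1$ with $Z\not\le X^\perp$. Then $i$ normalizes $B_X$, $D_X$
and $X^\perp$, and centralizes $J/X^\perp$. By Lemma~\ref{BD}(iii), every
non-trivial element of $B_X$ moves $Z$. So $|Z^\Gamma|\ge3$ unless $i$ inverts
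$B_X$. In the latter case $i$ inverts $X^\perp/D_X$, again by
Lemma~\ref{BD}(iii). This quotient has order $|[J,i]|$, so $i$ centralizes $D_X$.
Thus $i$ and $i^m$ act alike on the factors of $0<D_X<X^\perp<J$, and $ii^m$ is a
$3$-element. Hence $i^{mk}=i$ for some $k\in\langle i,i^m\rangle$. Then
$mk\in\Gamma$ and $Z^{mk}=X$.
\end{proof}

\begin{lemma}\label{two}
$Z^\Gamma=\{Z,\langle x\rangle\}$ and $D=Z$.
\end{lemma}

\begin{proof}
Let $Z\ne X\in Z^\Gamma$ and put $Y=D\cap D_X$. By \eqref{pts}, $D$ and $D_X$ are
distinct hyperplanes of $J_1$ and $Z\not\le Y$.

Suppose that $X^f\ne X$. Put $X_0=Z$, $X_1=X$ and $X_2=X^f$, and write $D_j$ and
$B_j$ for $D_{X_j}$ and $B_{X_j}$. All three points lie in $Z^\Gamma$, so
$X_j^\perp=D_j\oplus W$ and $i$ inverts $B_j$. As $f$ centralizes $Y$, the
$D_j/Y=\langle e_j\rangle$ are three distinct $1$-spaces of the $2$-space
$J_1/Y$.

The map $(b,b')\mapsto[x,b,b']+Y$ is a bilinear form on $\ov B$ with values in
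$D/Y$. It is symmetric as $\ov B$ is abelian, and non-zero by
Lemma~\ref{BD}(iv). So there is $b_0\in B_0$ with $[x,b_0,b_0]\notin Y$. Let
$w\in W$ satisfy $[x,b_0]\in w+D$. For $j=1,2$, use Lemma~\ref{BD}(iii) to choose
$b_j\in B_j$ with $[J_1,b_j]+D_j=\langle w\rangle+D_j$. Each $b_j$ centralizes
$Y$ and acts on the $3$-space $(J_1+\langle w\rangle)/Y$. Let $\nu_j$ be the
endomorphism $(b_j-1)^2$ of this space. It annihilates $e_j$ and $w$, its image
lies in $\langle e_j\rangle$, and it is unchanged if $b_j$ is inverted. Also
$\nu_0\ne0$.

We claim that $\tr(\nu_j\nu_k)=1$ whenever $\nu_j\ne0$ and $k\ne j$. After
inverting $b_j$ or $b_k$ and negating $e_j$ if necessary, there is
$\lambda\in\GF(3)$ with
\begin{align*}
e_kb_j&=e_k+w-e_j, & wb_j&=w+e_j,\\
e_jb_k&=e_j+w-\lambda e_k, & wb_k&=w+\lambda e_k.
\end{align*}
Here the last coefficients in the left column are forced because $i$ inverts
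$b_j$ and $b_k$. Thus $e_k\nu_j=e_j$, $e_j\nu_k=\lambda e_k$ and
$\tr(\nu_j\nu_k)=\lambda$. For $h=b_jb_k^{-1}b_j$ we calculate
\[e_kh=e_k,\qquad wh=(1-\lambda)e_j+\lambda(w+e_k).\]
So $h$ normalizes $D_k$. By \eqref{pts} it normalizes $D_k\oplus W$, and
therefore $\lambda=1$, as claimed.

Taking $(j,k)=(0,1)$, we see that $\nu_1\ne0$ and that $\nu_0+\nu_1$ interchanges
$e_0$ and $e_1$. So $\nu_0+\nu_1$ preserves
$\langle e_2\rangle=\langle e_0\pm e_1\rangle$. Then $(\nu_0+\nu_1)\nu_2$
annihilates $e_2$ and has image in $\langle e_2\rangle$, so its trace is $0$. By
the claim its trace is $2$, a contradiction.

Hence $X^f=X$. As $X\le J_1$ and $X\not\le D$, this means that
$X=\langle x\rangle$. So $Q_0$ fixes $X$ and normalizes $Y$. Therefore
$Y\trianglelefteq JBQ_0=S$. Since $Z\not\le Y$, we get $Y=0$ and $D=Z$.
\end{proof}

\begin{lemma}\label{casetwo}
$Q\cong3^{1+4}_+$ and Theorem~\ref{fusion}(ii) holds.
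\end{lemma}

\begin{proof}
We first show that
\begin{equation}\label{noline}
[X',S]\not\le Z\quad\text{for every point }X'\ne Z.
\end{equation}
Otherwise $S_1=C_S(X')$ has index $3$ in $S$. Let $X'=Z^m$. By Lemma~\ref{stab},
$S_1\le S^m$, so $S^m$ normalizes $S_1$. As $|S:J|\ge|W|\ge9$, we have $S_1>J$,
and thus $1\ne\Phi(S_1)\le Q$. By \eqref{iso}, $S^m$ normalizes $Z$. Then $S^m=S$
and $X'=Z$, a contradiction.

Put $X=\langle x\rangle$ and $Z=\langle z\rangle$, so that $J=Z\oplus W\oplus X$
by Lemma~\ref{two}. For $w\in W$ let $b_w$ be the element of $B_X$ with
$zb_w\in z+w+X$, and define $(w',w)\in\GF(3)$ by $[w',b_w]=(w',w)x$. This is a
symmetric bilinear form on $W$. It is $Q_0$-invariant because $Q_0$ centralizes
$z$, $x$ and $i$. Since $i$ inverts $b_w$,
\[zb_w=z+w-(w,w)x.\]
If $0\ne w\in C_W(Q_0)$ and $(w,w)=0$, then the point $\langle z+w\rangle$
contradicts \eqref{noline}. So $C_W(Q_0)$ is anisotropic. Its orthogonal
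complement is then $Q_0$-invariant and has no non-zero fixed vector, so it is
zero. Thus $W=C_W(Q_0)$ is anisotropic, and $|W|=9$.

Now $Q_0$ centralizes $J$, so $Q_0=D=Z$ and $Q=B$ has order $3^5$. By
Lemmas~\ref{basic}(i) and \ref{BD}, $Q$ is extraspecial and is generated by
elements of order $3$. So $Q\cong3^{1+4}_+$ and $|J|=3^4$.

As $[Z^\perp,S]=Z$, \eqref{noline} shows that $Z$ is the only point in $Z^\perp$.
By transitivity, $Z\not\le(X')^\perp$ for each point $X'\ne Z$. By
Lemmas~\ref{opp} and \ref{two}, the only points in $J_1$ are therefore $Z$ and
$X$. So there are exactly ten points, namely $X$ and the $\langle zb_w\rangle$.
These are the singular $1$-spaces of the quadratic form
$\zeta z+w+\xi x\mapsto\zeta\xi+(w,w)$, which has $-$-type. By
\cite[Lemma 2.10]{PR}, a linear group which permutes the singular $1$-spaces of
such a form preserves it up to scalars. Hence
$O^{3'}(\ov M)\le\Omega_4^-(3)\cong\Alt(6)$. Equality holds since $\ov M$ has ten
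Sylow $3$-subgroups of order $9$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{fusion}]
If $V\le Q$ for some parabolic, apply Lemma~\ref{caseone}. Otherwise apply
Lemma~\ref{casetwo}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Put $L=N_G(Z)$ and $Q=O_3(C)=O_3(L)$. If $C_S(Q)\not\le Q$, then $C_S(Q)$ is
abelian and $S=QC_S(Q)$, so $C_S(Q)\le Z\le Q$, which is absurd. Hence $Z(Q)$ is
a Sylow $3$-subgroup of $C_G(Q)$. By Burnside's transfer theorem and
$O_{3'}(C)=1$, we get $C_G(Q)\le Q$. As $L$ is a maximal $3$-local subgroup,
$N_G(N)=L$ for each non-trivial normal $3$-subgroup $N$ of $L$. So
Theorem~\ref{fusion} applies to $\F_S(G)$.

Thus $Q\cong3^{1+4}_+$ and $C/Q\le\Sp_4(3)$. By \cite[p.~26]{Atlas}, a
non-soluble subgroup of $\PSp_4(3)$ of order not divisible by $9$ is $\Alt(5)$,
$\Sym(5)$ or $2^4{:}\Alt(5)$. Since $\Sp_4(3)$ has no subgroup $\Alt(5)$, $C/Q$ is
the full preimage of such a group. In the third case
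$C/Q\sim2^{1+4}_-.\Alt(5)$, and $G\cong\Co_2$ by Theorem~\ref{thPR}. So we may
suppose that $O^{3'}(L)/Q\cong\SL_2(5)$, and that $C/Q$ is $\SL_2(5)$ or
$2{\cdot}\Sym(5)$.

Assume that Theorem~\ref{fusion}(i) holds. Then $|L:C|=2$. If
$C/Q\sim2{\cdot}\Sym(5)$, the centralizer of $\SL_2(5)$ in $L/Q$ has order $4$. It
is cyclic by Schur's Lemma, so $L/Q\sim4{\cdot}\Sym(5)$. For either structure of
$C/Q$, Theorem~\ref{thAs} gives $G\cong\HN$ or $\Aut(\HN)$.

Assume finally that Theorem~\ref{fusion}(ii) holds, and put $J=J(S)$. As
$|S|=3^6$, $C_S(J)=J$. By Thompson's $A\times B$ Lemma, the $3'$-elements of
$C_G(J)$ centralize $Q$, so $C_G(J)=J$. Hence $O^{3'}(N_G(J))/J\cong\Alt(6)$, and
Theorem~\ref{thPS} gives $G\cong\McL$ or $\Aut(\McL)$.
\end{proof}

\end{document}
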